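\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\se}{\sqrt{\epsilon}}
\newcommand{\Ind}{\operatorname{Ind}}
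\newcommand{\cInd}{\operatorname{c-Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\smat}[1]{\begin{psmallmatrix}#1\end{psmallmatrix}}

\begin{document}

\title{A short proof of the branching rules for unramified $\mathrm{U}(1,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tiwari has decomposed the supercuspidal and principal series representations of the unramified $p$-adic group $\mathrm{U}(1,1)$, $p\neq2$, under a maximal compact subgroup $\K$. We give a short, self-contained proof of these branching rules, including the explicit identification of every component. It rests on one criterion: a common eigenvector of three explicit abelian subgroups of $\K$ generates a prescribed irreducible representation. The criterion applies in the same way to all supercuspidal representations, and it replaces the Mackey decomposition and the degree and character computations that accompany it.
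\end{abstract}

\maketitle

\section{Introduction}

A branching rule lists the irreducible components of a representation restricted to a subgroup. For a $p$-adic group and a maximal compact subgroup, such rules were found by Silberger for $\mathrm{PGL}(2)$~\cite{Sil70}, by Casselman and Hansen for $\mathrm{GL}(2)$~\cite{Cas73,Han87}, and by Nevins for $\mathrm{SL}(2)$~\cite{Nev05,Nev13}. Tiwari~\cite{Tiw25a,Tiw25b} (see also~\cite{Tiw26}) obtained them for the unramified quasi-split group $G=\mathrm{U}(1,1)$ and its subgroup $\K$ of integral matrices, when the residue field has odd order $q$.

The answer is expressed through representations modelled on those of Shalika~\cite{Sha04}. A suitable element $X$ of the Lie algebra, of depth $-d$, gives a character $\Psi_X$ of a congruence subgroup $\J_d$. Gluing it to a character $\zeta$ of the centralizer $T(X)$ of $X$ in $\K$, one forms
\[
\Sh_d(X,\zeta)=\Ind_{T(X)\J_d}^{\K}\Psi_{X,\zeta}.
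\]
We give a new proof of the following result, which is~\cite[Theorem~1]{Tiw25b}. Here $\one$ and $\St$ are the trivial and Steinberg representations of $\mathrm{U}(1,1)(\mathbb{F}_q)$, viewed as representations of $\K$.

\begin{maintheorem}[Theorems~\ref{T:test}, \ref{T:zero}, \ref{T:positive} and~\ref{T:principal}]\label{T:main}
Let $\pi$ be an irreducible supercuspidal representation or a principal series representation of $G$. Replace $\pi$ by a suitable twist by a character of $G$, and let $r$ be its depth and $\theta$ its central character. Then
\[
\Res_\K\pi\;\cong\;\pi_r\oplus\bigoplus_d\Sh_d(X,\zeta),
\]
where $\Sh_d(X,\zeta)$ is irreducible of depth $d$ and degree $(q^2-1)q^{d-1}$, and the following hold.
\begin{itemize}
\item For a supercuspidal representation attached to the vertex fixed by $\K$, the summand $\pi_r$ is irreducible of depth $r$ and degree $(q-1)q^r$. For the other supercuspidal representations it is zero. For a principal series it has depth $r$ and degree $(q+1)q^r$, and is irreducible or equal to $\one\oplus\St$.
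\item The index $d$ runs over all integers greater than $r$, unless $\pi$ is supercuspidal and $r\in\ZZ$, in which case it runs over all those of one parity.
\item If $r=0$, then $X$ is nilpotent and $\zeta=\theta$. If $r>0$, then $(X,\zeta)$ is an explicit conjugate, depending on $d$, of the data defining $\pi$.
\end{itemize}
In particular, the irreducible components have distinct degrees, and each occurs once.
\end{maintheorem}

The only other irreducible representations of $G$ are the composition factors of reducible principal series. The wording of~\cite[Theorem~1]{Tiw25b} includes them, but the range of $d$ must then be amended: a character of $G$, for example, contains no $\Sh_d$. Corollary~\ref{C:reducible} gives their branching rules, so that every irreducible smooth representation is covered.

The proof in~\cite{Tiw25b}, which follows the plan of~\cite{Nev13}, splits a supercuspidal representation into Mackey components and computes the degree of each. It then intertwines each component with some $\Sh_d(X,\zeta)$, whose irreducibility is imported from~\cite{Tiw25a}. The intertwining takes three separate arguments: a character sum in depth zero, a direct comparison when the inducing representation is a character, and a longer analysis with dual lattices when it is of Heisenberg type.

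We work with single vectors instead. The diagonal torus permutes the characters of a root subgroup, and this forces the representations of $\K$ that concern us to have degree at least $(q-1)q^d$. A common eigenvector of $T(X)$, a diagonal subgroup and a unipotent subgroup generates a representation of degree at most $(q^2-1)q^{d-1}$, which is less than twice that bound. This one inequality gives the irreducibility of $\Sh_d(X,\zeta)$, its degree, and a way to recognize it (Theorem~\ref{T:test}). The same torus action produces such an eigenvector in the translates of the inducing space of a supercuspidal representation, and shows that its orbit spans that translate (Corollary~\ref{C:span}). Indeed, the three possible dimensions $q-1$, $q$ and $1$ of the inducing space are exactly the numbers of characters being permuted. Since the translates of the inducing space span $\pi$, the branching rules follow.

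We use no result of~\cite{Tiw25a,Tiw25b} and no branching rule for another group. Beyond textbook facts, our inputs are the constructions that define the supercuspidal representations, stated in \S\ref{S:conzero} and \S\ref{S:conpos}. Several ideas are borrowed. The representations $\Sh_d(X,\zeta)$ and the data that occur in the answer are Tiwari's, and Lemma~\ref{L:factor} is a variant of a factorization in~\cite[\S5.2]{Tiw25b}. Bounding a degree by an orbit of characters is classical; see~\cite{LS74}, and~\cite{BM} for compact $p$-adic groups. Our eigenvectors are close relatives of translates of the minimal vectors of~\cite{HNS}. For the principal series we keep the usual filtration by fixed vectors and a short Hecke algebra computation, as in~\cite{Cas73,Nev05,Tiw25a}.

In \S\ref{S:notation} we fix notation and prove the factorization. The criterion is proved in \S\ref{S:K}. It is applied to supercuspidal representations of depth zero in \S\ref{S:zero} and of positive depth in \S\ref{S:positive}. We treat the principal series in \S\ref{S:principal}, and recover the two applications of~\cite{Tiw25b} in \S\ref{S:applications}.

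\section{Notation and background}\label{S:notation}

\subsection{The field}
Let $F$ be a non-archimedean local field whose residue field has odd order $q$. Fix a uniformizer $\varpi$ and a non-square unit $\epsilon$, and put $E=F(\se)$. We write $\OO_F,\OO_E$ for the rings of integers, $\p_F,\p_E$ for their maximal ideals, and $\nu$ for the valuation with $\nu(\varpi)=1$. The norm $\N(a)=a\overline a$ has kernel $E^1$. It maps $\OO_E^\times$ onto $\OO_F^\times$ and, for $m\geq1$, maps $1+\p_E^m$ onto $1+\p_F^m$. Squaring is an automorphism of $1+\p_F^m$. We fix an additive character $\psi$ of $E$ that is trivial on $\p_E+\se F$ and nontrivial on $\OO_F$.

\subsection{Some structure theory}
Let $\w=\smat{0&1\\1&0}$, and put
\[
G=\{g\in\mathrm{GL}_2(E)\mid\overline g^{\top}\w g=\w\},\qquad \K=G\cap\mathrm{GL}_2(\OO_E).
\]
The center $Z$ of $G$ is the group of scalars $E^1$. Superscripts denote conjugation: $A^g=gAg^{-1}$ and $\rho^g(k^g)=\rho(k)$. For $a\in E^\times$ and $c\in F$, set
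\[
h(a)=\mat{a&0\\0&\overline a^{-1}},\qquad \ell(c)=\mat{1&0\\c\se&1},\qquad \alpha=h(\varpi^{-1}),\qquad \eta=\mat{1&0\\0&\varpi}.
\]
The matrix $\eta$ normalizes $G$. The lower triangular elements of $G$ are the products $h(a)\ell(c)$, and
\begin{equation}\label{E:commute}
\ell(c)h(a)=h(a)\ell(\N(a)c).
\end{equation}
For integers $n\geq0$ and $m\geq1$, put
\[
T_n=h\bigl(\OO_E^\times\cap(1+\p_E^n)\bigr),\qquad S_m=h(1+\p_F^m),\qquad L_n=\ell(\p_F^n),\qquad \UU=L_0^{\top},\qquad \B=T_0\,\UU.
\]
For $m,n\geq1$, the group $Q_{m,n}=ZS_mL_n$ consists of the $h(a)\ell(c)$ with $\N(a)\in1+\p_F^m$ and $c\in\p_F^n$. Hence
\begin{equation}\label{E:index}
[T_0L_1:Q_{m,n}]=(q-1)q^{m+n-2}.
\end{equation}

For real numbers $x$ and $s\geq0$, the Moy--Prasad subgroup $G_{x,s}$ consists of the $k\in G$ for which
\[
\nu(k_{11}-1),\quad\nu(k_{22}-1),\quad\nu(k_{12})+x,\quad\nu(k_{21})-x
\]
are all at least $s$. Strict inequalities define $G_{x,s+}$. Thus $\K=G_{0,0}$ and $\K^\eta=G_{1,0}$, and we write $\K_s=G_{0,s}$. The Iwahori subgroup $\I=G_{1/2,0}=\B L_1$ has index $q+1$ in $\K$, and its complement is $\B\w\B$. The dihedral group generated by $\alpha$ and $\w$ acts on $\mathbb{R}$ by $\alpha\cdot x=x+2$ and $\w\cdot x=-x$, and its elements satisfy $G_{x,s}^g=G_{g\cdot x,s}$.

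For $z,u,\gamma\in F$ with $u\neq0$, we shall use the following element of the Lie algebra and its centralizer in $G$:
\[
X(z,u,\gamma)=\se\mat{z&u\\ \gamma u&z},\qquad
C_\gamma=\left\{\mat{a&b\\ \gamma b&a}\;\middle|\;\N(a)+\gamma\N(b)=1,\ \overline ab\in\se F\right\}.
\]
If $\gamma\neq0$, then
\begin{equation}\label{E:conj}
X(z,u,\gamma)^\alpha=X(z,\varpi^{-2}u,\varpi^4\gamma),\qquad X(z,u,\gamma)^{\w}=X(z,\gamma u,\gamma^{-1}).
\end{equation}

\begin{lemma}\label{L:factor}
Let $x\geq0$ and $\gamma\in F$. Suppose that \textup{(a)} $x=\frac12$ and $\nu(\gamma)\geq1$, or that \textup{(b)} $\nu(\gamma)=2x$ and $\epsilon\gamma$ is not a square in $F$. Then
\[
G_{x,0}=T_0L_{\lceil x\rceil}\,(C_\gamma\cap G_{x,0}).
\]
\end{lemma}

\begin{proof}
Let $k\in G_{x,0}$ have first row $(a,b)$. Since $k\w\overline k^{\top}=\w$, we have $\overline ab\in\se F$. Both $\N(a)$ and $\gamma\N(b)$ are integral, and at least one is a unit because $\det k$ is a unit. If both are units, we are in case (b). Writing $b=a\beta\se$ with $\beta\in F$, their sum is then $\N(a)(1-\epsilon\gamma\beta^2)$, and the non-square $\epsilon\gamma\beta^2$ is not in $1+\p_F$. So in all cases the sum is a unit, and $\N(a)+\gamma\N(b)=\N(e)$ for some $e\in\OO_E^\times$. Now $\kappa=e^{-1}\smat{a&b\\ \gamma b&a}$ lies in $C_\gamma\cap G_{x,0}$. The element $k\kappa^{-1}$ of $G_{x,0}$ has first row $(e,0)$, so it lies in $T_0L_{\lceil x\rceil}$.
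\end{proof}

Put $M_0=M_1=\{\alpha^t\mid t\geq0\}$ and $M_{1/2}=M_0\cup\{\alpha^t\w\mid t>0\}$. For $y=0$, $1$ and $\frac12$, the map $g\mapsto g\cdot y$ is a bijection from $M_y$ onto $2\ZZ_{\geq0}$, $1+2\ZZ_{\geq0}$ and $\frac12+\ZZ_{\geq0}$ respectively.

\begin{lemma}\label{L:cover}
Let $y\in\{0,\frac12,1\}$. Then $G=\K M_yG_{y,0}$. If $\nu(\gamma)=2y$ and $\epsilon\gamma$ is not a square, then $G=\K M_yC_\gamma$.
\end{lemma}

\begin{proof}
By the affine Bruhat decomposition, $G$ is the union of the sets $\I g\I\subset\K gG_{y,0}$, with $g$ in the dihedral group. The set $\K gG_{y,0}$ depends only on $|g\cdot y|$, because $\w\in\K$ and the stabilizer of $y$ in the dihedral group lies in $G_{y,0}$. This gives the first claim. Now let $g\in M_y$ and $x=g\cdot y$. By~\eqref{E:conj}, Lemma~\ref{L:factor}(b) applies to $C_\gamma^g$ at the point $x$. Hence $gG_{y,0}=G_{x,0}\,g\subset\K C_\gamma^g\,g=\K gC_\gamma$.
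\end{proof}

\subsection{Representation theory}\label{S:rep}
All representations are smooth and complex. We write $\langle W\rangle$ for the $\K$-representation generated by a vector or subspace $W$. The depth of a finite-dimensional representation of $\K$ is the least integer $d\geq0$ such that $\K_{d+1}$ acts trivially.

Let $\xi$ and $\xi'$ be characters of an open subgroup $H$ and a closed subgroup $H'$ of $\K$. By Frobenius reciprocity,
\begin{equation}\label{E:hom}
\operatorname{Hom}_\K(\Ind_H^\K\xi,\Ind_{H'}^\K\xi')\cong\{f\colon\K\to\mathbb{C}\mid f(j'kj)=\xi'(j')f(k)\xi(j)\text{ for }j'\in H',\ k\in\K,\ j\in H\}.
\end{equation}
If $\xi=\xi'$ on $H\cap H'$, this space contains a nonzero function supported on $H'H$.

\section{Irreducible representations of $\K$}\label{S:K}

\subsection{Construction of the representations}
For any matrix $X$ and any $k\in G$, put $\Psi_X(k)=\psi(\operatorname{Tr}(X(k-1)))$. When $X=X(z,u,\gamma)$, we have
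\begin{equation}\label{E:values}
\Psi_X(h(a))=1\quad(a\in F^\times),\qquad\Psi_X(\ell(c))=\psi(\epsilon uc)\quad(c\in F).
\end{equation}
Let $d\geq1$ be an integer, and suppose that
\begin{equation}\label{E:X}
X=X(z,u,\gamma),\qquad\nu(z)>\nu(u)=-d,\qquad\nu(\gamma)\geq1.
\end{equation}
Put
\[
T(X)=\K\cap C_\gamma\subset\I,\qquad
\J_d=G\cap\mat{1+\p_E^{\lceil d/2\rceil}&\p_E^{\lceil d/2\rceil}\\ \p_E^{\lceil(d+1)/2\rceil}&1+\p_E^{\lceil d/2\rceil}}.
\]
The group $\I$ normalizes $\J_d$. For $k,k'\in\J_d$, the matrix $(k-1)(k'-1)$ has entries in $\p_E^d$ and lower left entry in $\p_E^{d+1}$. So $\Psi_X$ is a character of $\J_d$. It is trivial on $\K_{d+1}$ and invariant under conjugation by $T(X)$.

We call $(X,\zeta)$ a \emph{datum of depth $d$} if $X$ satisfies~\eqref{E:X} and $\zeta$ is a character of $T(X)$ equal to $\Psi_X$ on $T(X)\cap\J_d$. The two characters then glue to a character $\Psi_{X,\zeta}$ of $T(X)\J_d$, and we put $\Sh_d(X,\zeta)=\Ind_{T(X)\J_d}^\K\Psi_{X,\zeta}$.

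For the nilpotent element $X_u=X(0,u,0)$ we have $T(X_u)=Z\UU$. We extend characters $\theta$ of $Z$ trivially across $\UU$. If $\nu(u)=-d$, then $(X_u,\theta)$ is a datum exactly when $\theta$ is trivial on $Z\cap\J_d$.

\subsection{Irreducibility and recognition}

\begin{lemma}\label{L:bound}
A representation of $\K$ on which $L_d$ acts nontrivially has degree at least $(q-1)q^d$.
\end{lemma}

\begin{proof}
It contains a character $\ell(c)\mapsto\psi(\lambda c)$ of $L_0$, where $\lambda\in F/\p_F$ and $\nu(\lambda)\leq-d$. By~\eqref{E:commute} and the surjectivity of the norm, it also contains the characters given by all unit multiples of $\lambda$. There are at least $[\OO_F^\times:1+\p_F^{d+1}]=(q-1)q^d$ of these.
\end{proof}

\begin{definition}
Let $(X,\zeta)$ be a datum of depth $d$. A nonzero vector $v$ in a representation of $\K$ is a \emph{test vector} for $(X,\zeta)$ if there are integers $m,n\geq1$ with $m+n=d+1$ such that $T(X)$ acts on $v$ by $\zeta$, the group $S_m$ fixes $v$, and $L_n$ acts on $v$ by $\Psi_X$.
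\end{definition}

\begin{theorem}\label{T:test}
Let $(X,\zeta)$ be a datum of depth $d$. Then $\Sh_d(X,\zeta)$ is irreducible, of depth $d$ and degree $(q^2-1)q^{d-1}$. Every test vector $v$ for $(X,\zeta)$ satisfies $\langle v\rangle\cong\Sh_d(X,\zeta)$.
\end{theorem}

\begin{proof}
Put $P=T_0L_1$. Lemma~\ref{L:factor}(a) gives $\I=P\,T(X)$. So every group $H$ with $T(X)\subset H\subset\I$ satisfies
\begin{equation}\label{E:H}
H=(P\cap H)\,T(X),\qquad[\K:H]=(q+1)[P:P\cap H].
\end{equation}

Let $v$ be a test vector, with integers $m,n$. Let $H$ be the stabilizer in $\I$ of the line $\mathbb{C}v$, and let $\xi$ be the character by which it acts on that line. Then $H$ is open and contains $T(X)$ and $Q_{m,n}$. Put $i=[P\cap H:Q_{m,n}]$. By~\eqref{E:index} and~\eqref{E:H}, $\Ind_H^\K\xi$ has degree $(q^2-1)q^{d-1}/i$. Each of its irreducible components contains $\xi$, which is nontrivial on $L_d\subset L_n$ by~\eqref{E:values}. If its length is $l$, Lemma~\ref{L:bound} gives
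\[
il\leq\frac{(q^2-1)q^{d-1}}{(q-1)q^d}=\frac{q+1}{q}<2.
\]
Hence $P\cap H=Q_{m,n}$, and $\Ind_H^\K\xi$ is irreducible of degree $(q^2-1)q^{d-1}$. It is therefore isomorphic to its nonzero quotient $\langle v\rangle$.

Let $v'$ be another test vector, with corresponding $m',n',H',\xi'$. By~\eqref{E:H},
\[
H\cap H'=(Q_{m,n}\cap Q_{m',n'})\,T(X)=S_{\max(m,m')}\,L_{\max(n,n')}\,T(X).
\]
The characters $\xi$ and $\xi'$ agree on each of the three factors, so $\langle v\rangle\cong\langle v'\rangle$ by~\eqref{E:hom}.

Finally, $\Sh_d(X,\zeta)$ is generated by the function $\Psi_{X,\zeta}$ extended by zero. By~\eqref{E:values}, this is a test vector with $m=\lceil d/2\rceil$ and $n=\lceil(d+1)/2\rceil$. It is fixed by the normal subgroup $\K_{d+1}$ and not by $L_d$, so the depth is $d$.
\end{proof}

The freedom to choose $m$ and $n$ lets us find test vectors directly in the spaces from which supercuspidal representations are induced. Define
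\[
\omega(0)=q-1,\qquad\omega(s)=q\quad(s\in\ZZ_{>0}),\qquad\omega(s)=1\quad(s\notin\ZZ).
\]

\begin{corollary}\label{C:span}
Let $x>0$ and $s\geq0$ be such that $d=2s+x$ is an integer, and let $X$ satisfy~\eqref{E:X} with $\nu(\gamma)\geq2x$. Let $W$ be a $G_{x,s}$-stable subspace of a representation of $G$. Suppose that, on $W$, the group $G_{x,s+}$ acts by $\Psi_X$, the group $T(X)$ acts by a character $\zeta$, and $L_d$ acts nontrivially. Then $(X,\zeta)$ is a datum of depth $d$, and $\langle W\rangle$ contains $\Sh_d(X,\zeta)$. If $\dim W=\omega(s)$, then $\langle W\rangle\cong\Sh_d(X,\zeta)$.
\end{corollary}

\begin{proof}
Since $d/2>s$ and $\nu(\gamma)\geq2x$, we have $T(X)\cap\J_d\subset G_{x,s+}$. This intersection acts on $W\neq0$ by both $\zeta$ and $\Psi_X$, so $(X,\zeta)$ is a datum.

Take $m=\lfloor s\rfloor+1$ and $n=d+1-m=\lceil s+x\rceil$. Then $L_n\subset G_{x,s}$ preserves $W$, and $S_m\subset G_{x,s+}$ acts trivially on $W$ by~\eqref{E:values}. If $s\notin\ZZ$, then $n>s+x$, so $L_n\subset G_{x,s+}$. Every nonzero vector of $W$ is then a test vector, and Theorem~\ref{T:test} gives both claims.

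Suppose that $s\in\ZZ$, so that $n=d-s$. For $\lambda\in F/\p_F^{s+1}$, let $W_\lambda$ be the subspace of $W$ on which $\ell(c)\in L_n$ acts by $\psi(\lambda\epsilon uc)$. Then $W=\bigoplus W_\lambda$. Only $\lambda\in1+\p_F^s$ can occur, because $L_{n+1}\subset G_{x,s+}$ acts by $\Psi_X$. Some unit $\lambda$ does occur, because $L_d$ acts nontrivially. By~\eqref{E:commute}, an element $h(a)$ of $T_s\subset\K\cap G_{x,s}$ maps $W_\lambda$ onto $W_{\N(a)\lambda}$. So $T_s$ permutes transitively the $\omega(s)$ spaces $W_\lambda$ with $\lambda$ a unit in $1+\p_F^s$. Hence $W_1$ contains a nonzero vector $v$, which is a test vector, and the $T_s$-translates of $v$ span a subspace of $W$ of dimension at least $\omega(s)$. If $\dim W=\omega(s)$, it follows that $\langle W\rangle=\langle v\rangle$. Now apply Theorem~\ref{T:test}.
\end{proof}

\section{Branching rules for depth-zero supercuspidal representations}\label{S:zero}

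\subsection{Construction of the representations}\label{S:conzero}
An irreducible representation $\sigma$ of $\K/\K_1=\mathrm{U}(1,1)(\mathbb{F}_q)$ is cuspidal if it has no nonzero $L_0$-fixed vector. Such a representation has degree $q-1$~\cite{Enn63}. By~\cite{MP96,Mor99}, the irreducible supercuspidal representations of $G$ of depth zero are the representations $\cInd_\K^G\sigma$ and $\cInd_{\K^\eta}^G\sigma^\eta$ with $\sigma$ cuspidal.

\subsection{Restriction to $\K$}

\begin{lemma}\label{L:zero}
Let $y\in\{0,1\}$, and let $W$ be a $G_{y,0}$-stable subspace of a representation of $G$. Suppose that $G_{y,0+}$ acts trivially on $W$, that $Z$ acts by $\theta$, and that $L_y$ acts nontrivially. If $d=y+2t>0$, then $\langle\alpha^tW\rangle$ contains $\Sh_d(X_{\varpi^{-d}},\theta)$, and is isomorphic to it when $\dim W=q-1$.
\end{lemma}

\begin{proof}
The space $\alpha^tW$ is stable under $G_{d,0}$, with $G_{d,0+}$ acting trivially and $L_d$ nontrivially. The group $G_{d,0+}$ contains $\UU$, and $\Psi_X$ is trivial on it for $X=X_{\varpi^{-d}}$. So Corollary~\ref{C:span} applies with $s=0$, $x=d$ and $\zeta=\theta$.
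\end{proof}

\begin{theorem}\label{T:zero}
If $\sigma$ is cuspidal with central character $\theta$, then
\[
\Res_\K\cInd_\K^G\sigma\cong\sigma\oplus\bigoplus_{d>0\text{ even}}\Sh_d(X_{\varpi^{-d}},\theta),\qquad
\Res_\K\cInd_{\K^\eta}^G\sigma^\eta\cong\bigoplus_{d>0\text{ odd}}\Sh_d(X_{\varpi^{-d}},\theta).
\]
\end{theorem}

\begin{proof}
Let $y=0$ or $y=1$ respectively, and let $W$ be the space of functions supported on $G_{y,0}$. It affords $\sigma$ or $\sigma^\eta$, and its $G$-translates span the induced representation. By Lemma~\ref{L:cover}, that representation is $\sum_{t\geq0}\langle\alpha^tW\rangle$. The summand with $y=t=0$ is $\sigma$, and Lemma~\ref{L:zero} identifies the others. The summands are irreducible and have distinct depths, so the sum is direct.
\end{proof}

\section{Branching rules for positive-depth supercuspidal representations}\label{S:positive}

\subsection{Construction of the representations}\label{S:conpos}
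We recall the construction of Adler and Yu~\cite{Adl98,Yu01}; see also~\cite[\S2.5 and Theorem~3.1]{Fin21a}. Let $\TT$ be an anisotropic maximal torus of $G$, let $y$ be its point in the building, and filter $\TT$ by its intersections with the Moy--Prasad subgroups at $y$. Let $r=2s>0$. Let $\Gamma\in\operatorname{Lie}(\TT)$ be generic of depth $-r$, which means that its eigenvalues have valuation at least $-r$ and their difference has valuation $-r$. Let $\phi$ be a character of $\TT$ equal to $\Psi_\Gamma$ on $\TT_{s+}$. The construction yields a representation $\rho=\rho(\TT,y,r,\phi)$ of $\TT G_{y,s}$ such that:
\begin{itemize}
\item[(R1)] $G_{y,s+}$ acts by $\Psi_\Gamma$, and $Z\TT_{0+}$ acts by $\phi$;
\item[(R2)] $\dim\rho=[G_{y,s}:\TT_sG_{y,s+}]^{1/2}$;
\item[(R3)] $\pi_\rho=\cInd_{\TT G_{y,s}}^G\rho$ is irreducible and supercuspidal of depth $r$.
\end{itemize}
Properties (R1) and (R2) are read off from the definition. On $G_{y,s}$, the representation $\rho$ is the Heisenberg representation attached to $\Psi_\Gamma$, $\phi$ and the symplectic space $G_{y,s}/\TT_sG_{y,s+}$, which may be zero. The torus acts by $\phi$ times the Weil representation, through its action on that space, and $Z\TT_{0+}$ acts trivially on that space. By~\cite[Theorem~8.1]{Fin21b}, every irreducible supercuspidal representation of $G$ is a twist, by a character of $G$, of some $\pi_\rho$ or of one of depth zero.

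We put the data in a normal form by conjugation. Since $\TT$ is anisotropic, $\Gamma$ is not triangular. Conjugating by a suitable $\ell(c)$ makes its diagonal entries equal, so that $\Gamma=X(z,u,\gamma)$ and $\TT=C_\gamma$. The eigenvalues of $\Gamma$ are $z\se\pm u\sqrt{\epsilon\gamma}$, and anisotropy says that $\epsilon\gamma$ is not a square in $F$. Over $E(\sqrt\gamma)$, the eigenvectors $(1,\pm\sqrt\gamma)^{\top}$ form a basis of the lattice $\OO\oplus\sqrt\gamma\,\OO$, so $y=\nu(\gamma)/2$. By~\eqref{E:conj} and genericity, we may therefore assume that
\begin{equation}\label{E:normal}
y\in\{0,\tfrac12,1\},\qquad\nu(\gamma)=2y,\qquad\nu(u)=-r-y,\qquad\nu(z)\geq-r.
\end{equation}
The tori $\TT_{\gamma_1,\gamma_2}$ of~\cite{Tiw25b} have this form, with $\gamma=\gamma_2/\gamma_1$.

In particular $r+y\in\ZZ$. If $s\notin\ZZ$, then $s\pm y\notin\ZZ$, so $G_{y,s}=G_{y,s+}$. If $s\in\ZZ$, then $y\in\ZZ$, and the index in (R2) is $q^4/q^2$. In both cases $\dim\rho=\omega(s)$.

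\subsection{Restriction to $\K$}

\begin{theorem}\label{T:positive}
With the normalization~\eqref{E:normal},
\[
\Res_\K\pi_\rho\cong
\begin{cases}
\Ind_{\TT\K_s}^\K\rho\;\oplus\;\displaystyle\bigoplus_{t>0}\Sh_{r+2t}(\Gamma^{\alpha^t},\phi^{\alpha^t})&\text{if }y=0,\\[10pt]
\displaystyle\bigoplus_{t\geq0}\Sh_{r+2t+1}(\Gamma^{\alpha^t},\phi^{\alpha^t})&\text{if }y=1,\\[10pt]
\displaystyle\bigoplus_{t\geq0}\Sh_{r+2t+\frac12}(\Gamma^{\alpha^t},\phi^{\alpha^t})\;\oplus\;\bigoplus_{t>0}\Sh_{r+2t-\frac12}(\Gamma^{\alpha^t\w},\phi^{\alpha^t\w})&\text{if }y=\frac12.
\end{cases}
\]
In the first case, $\Ind_{\TT\K_s}^\K\rho$ is irreducible of depth $r$ and degree $(q-1)q^r$.
\end{theorem}

\begin{proof}
Let $W\cong\rho$ be the space of functions in $\pi_\rho$ supported on $\TT G_{y,s}$. Lemma~\ref{L:cover} gives $G=\K M_y\TT$, so
\[
\pi_\rho=\sum_{g\in M_y}\langle gW\rangle.
\]
Fix $g\in M_y$, and put $x=g\cdot y$ and $d=r+x$.

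Suppose that $x>0$. By~\eqref{E:conj} and~\eqref{E:normal}, we have $\Gamma^g=X(z,u',\gamma')$ with $\nu(z)>\nu(u')=-d$ and $\nu(\gamma')=2x$. An element $\smat{a&b\\ \gamma'b&a}$ of $T(\Gamma^g)=\K\cap\TT^g$ has $b\in\OO_E$ and $\N(a)\in1+\p_F$. So $a\in E^1(1+\p_E)$, and the element lies in $Z\TT_{0+}^g$. By (R1), $T(\Gamma^g)$ therefore acts on $gW$ by $\phi^g$. Also by (R1), $G_{x,s+}$ acts by $\Psi_{\Gamma^g}$, and in particular its subgroup $L_d$ acts nontrivially. Since $\dim gW=\omega(s)$, Corollary~\ref{C:span} gives $\langle gW\rangle\cong\Sh_d(\Gamma^g,\phi^g)$.

If $x=0$, then $y=0$, $g=1$ and $\langle W\rangle=\Ind_{\TT\K_s}^\K\rho$. This is irreducible because its compact induction to $G$ is, and it has depth $r$ by (R1). Put $m=\lceil s\rceil$. Lemma~\ref{L:factor}(b) gives $\K=T_0L_0\TT$. Moreover $T_0L_0\cap\TT\K_m=Q_{m,m}$, because an element of $\TT$ that is triangular modulo $\p_E^m$ is scalar modulo $\p_E^m$. By~\eqref{E:index}, the degree is $(q-1)q^{2m-1}\omega(s)=(q-1)q^r$.

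The summands $\langle gW\rangle$ are thus irreducible, with distinct depths $r+g\cdot y$. So their sum is direct.
\end{proof}

\section{Branching rules for principal series representations}\label{S:principal}

\subsection{Construction of the representations}
Let $\chi$ be a character of $E^\times$. We view it as a character of the upper triangular subgroup $B$ of $G$ through the upper left entry, and put $\pi_\chi=\Ind_B^G\chi$. Since $G=B\K$, we have $\Res_\K\pi_\chi=\Ind_\B^\K\chi$, whether or not the induction is normalized.

Let $r\geq0$ be the least integer such that $\chi$ is trivial on $1+\p_F^{r+1}$. Extend $\chi|_{\OO_F^\times}$ to a character $\chi'$ of $\OO_E^\times/(1+\p_E^{r+1})$, taking $\chi'=\one$ if $\chi|_{\OO_F^\times}=\one$. The map $a\mapsto\det h(a)=a/\overline a$ identifies $\OO_E^\times/\OO_F^\times$ with $E^1$. After twisting by a character of $G$, we may therefore assume that $\chi=\chi'$ on $\OO_E^\times$, and we do so. Then $\chi$ has depth $r$, and so has $\pi_\chi$~\cite{MP96}.

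Choose $\lambda,z\in\p_F^{-r}$ such that $\chi(a)=\psi\bigl(2(\lambda+z\se)(a-1)\bigr)$ whenever $\nu(a-1)>r/2$, taking $\lambda=z=0$ if $r=0$. For these $a$ we have $\chi(a)=\Psi_\Gamma(h(a))$, where $\Gamma=\operatorname{diag}(\lambda+z\se,-\lambda+z\se)$. For an integer $d>r$, put
\[
Y_d=\Gamma+X_{\varpi^{-d}},\qquad k_d=\ell(\epsilon^{-1}\lambda\varpi^d)\in\I,\qquad\Gamma_d=Y_d^{k_d}=X(z,\varpi^{-d},\epsilon^{-1}\lambda^2\varpi^{2d}).
\]
Then $\Gamma_d$ satisfies~\eqref{E:X}. Every matrix commuting with $Y_d$ is a polynomial in $Y_d$, hence upper triangular. So $T(\Gamma_d)\subset\B^{k_d}$, and we let $\chi_d$ be the restriction of $\chi^{k_d}$ to $T(\Gamma_d)$.

If $r=0$, then $(\Gamma_d,\chi_d)=(X_{\varpi^{-d}},\theta)$ with $\theta=\chi|_Z$. If $r>0$, then $\lambda\neq0$, so $Y_d=\Gamma^b$ for a unipotent $b\in B$. In that case $(\Gamma_d,\chi_d)=(\Gamma^g,\chi^g)$ with $g=k_db$.

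\subsection{Restriction to $\K$}

\begin{lemma}\label{L:bottom}
The representation $\pi_r=\pi_\chi^{\K_{r+1}}=\Ind_{\B\K_{r+1}}^\K\chi$ has depth $r$. It is $\one\oplus\St$ if $\chi|_{\OO_F^\times}=\one$, and is irreducible otherwise.
\end{lemma}

\begin{proof}
The depth is that of $\chi$, and the first case is the definition of $\St$. In the second case, let $f$ be a function representing an endomorphism of $\pi_r$ as in~\eqref{E:hom}. Since $h(a)\w=\w h(\overline a^{-1})$ and $\chi\circ\N$ is nontrivial on $\OO_E^\times$, we have $f(\w)=0$. If $1\leq\nu(c)\leq r$, choose $a\in1+\p_F^r$ with $\chi(a)^2\neq1$, and put $\beta=(a-a^{-1})/(c\se)\in\se\,\OO_F$. Then
\[
\mat{a^{-1}&\beta\\0&a}\ell(c)=\ell(c)\mat{a&\beta\\0&a^{-1}},
\]
so $f(\ell(c))=0$. As $\K=\B L_1\cup\B\w\B$, the function $f$ is supported on $\B\K_{r+1}$, and the endomorphism is a scalar.
\end{proof}

\begin{theorem}\label{T:principal}
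We have $\Res_\K\pi_\chi\cong\pi_r\oplus\bigoplus_{d>r}\Sh_d(\Gamma_d,\chi_d)$, and $\pi_r$ has degree $(q+1)q^r$.
\end{theorem}

\begin{proof}
Let $d>r$ and $k=k_d$. Since $d/2>r/2$, we have $\Psi_{Y_d}=\chi$ on $\B\cap\J_d$. As $k$ normalizes $\J_d$, this gives $\Psi_{\Gamma_d}=\chi^k$ on $\B^k\cap\J_d$. So $(\Gamma_d,\chi_d)$ is a datum, and $\Psi_{\Gamma_d,\chi_d}=\chi^k$ on
\[
\B^k\cap T(\Gamma_d)\J_d=T(\Gamma_d)(\B^k\cap\J_d).
\]
By~\eqref{E:hom} and Theorem~\ref{T:test}, $\Sh_d(\Gamma_d,\chi_d)$ embeds in $\Ind_{\B^k}^\K\chi^k\cong\Res_\K\pi_\chi$.

For $d\geq r$, the space $\pi_\chi^{\K_{d+1}}$ has dimension $[\K:\B\K_{d+1}]=(q+1)q^d$. For $d>r$, the components of depth $d$ therefore have total degree $(q^2-1)q^{d-1}$, and $\Sh_d(\Gamma_d,\chi_d)$ is the only one.
\end{proof}

This completes the proof of Theorem~\ref{T:main}. We turn to the irreducible representations that it leaves out.

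\begin{corollary}\label{C:reducible}
If $\pi_\chi$ is reducible, then $\chi|_{\OO_E^\times}=\one$ and $\pi_\chi$ has two composition factors. Writing $\Sh_d=\Sh_d(X_{\varpi^{-d}},\one)$, their restrictions to $\K$ are either
\[
\one\quad\text{and}\quad\St\oplus\bigoplus_{d>0}\Sh_d,\qquad\text{or}\qquad
\one\oplus\bigoplus_{d>0\text{ odd}}\Sh_d\quad\text{and}\quad\St\oplus\bigoplus_{d>0\text{ even}}\Sh_d.
\]
\end{corollary}

\begin{proof}
We use three standard facts~\cite[Chapter~VI]{Ren10}. Each composition factor of $\pi_\chi$ has a nonzero Jacquet module. The group $T_0$ acts on the Jacquet module of $\pi_\chi$ by $\chi\oplus\chi^{\w}$. The $\K_{r+1}$-fixed vectors of an admissible representation map onto the $T_{r+1}$-fixed vectors of its Jacquet module.

Hence each composition factor contains a component of $\pi_r$. By Lemma~\ref{L:bottom}, $\chi$ is trivial on units and there are two factors, one containing $\one$ and the other $\St$. By Lemma~\ref{L:zero}, the second contains every $\Sh_d$ with $d$ even. Since $\eta$ normalizes $B$ and fixes $\chi$, we have $\pi_\chi^\eta\cong\pi_\chi$. So one of the two factors contains the representation $\St^\eta$ of $\K^\eta$, and by Lemma~\ref{L:zero} that factor contains every $\Sh_d$ with $d$ odd. By Theorem~\ref{T:principal}, this accounts for all components.
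\end{proof}

\section{Applications}\label{S:applications}

Let $\pi$ be an irreducible representation of $G$, twisted as in the preceding sections, with depth $r$ and central character $\theta$.

\begin{proposition}\label{P:high}
Every component $\Sh_d(X,\zeta)$ of $\Res_\K\pi$ with $d>2r$ is isomorphic to $\Sh_d(X_{\varpi^{-d}},\theta)$.
\end{proposition}

\begin{proof}
We may assume that $r>0$. As $\theta$ has depth at most $r<d/2$, the pair $(X_{\varpi^{-d}},\theta)$ is a datum. In Theorems~\ref{T:positive} and~\ref{T:principal} we have $X=X(z,u,\gamma)$ with $\nu(\gamma)\geq2(d-r)>d$, and $\zeta$ is the restriction of a character of depth $r$ of the torus $C_\gamma$.

Given $b\in\OO_F$, choose $e\in1+\p_E^{d+1}$ with $\N(e)=1-\epsilon\gamma b^2$. Then $\kappa=e^{-1}\smat{1&b\se\\ \gamma b\se&1}$ lies in $T(X)$ and is congruent to $\ell(b)^{\top}$ modulo $\K_{d+1}$. The eigenvalues of $\kappa-1$ have valuation at least $d-r>r$, so $\zeta(\kappa)=1$. Hence $\UU$ fixes any test vector $v\in\Sh_d(X,\zeta)$ for $(X,\zeta)$. If $\N(a)u=\varpi^{-d}$, then $h(a)v$ is a test vector for $(X_{\varpi^{-d}},\theta)$ by~\eqref{E:commute}. Now apply Theorem~\ref{T:test}.
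\end{proof}

Fix a character $\delta$ of $E^1$ of depth zero with $\delta(-1)=-1$. For $i,j\in\{0,1\}$, let $\tau_{ij}$ be a depth-zero supercuspidal representation induced from $G_{j,0}$, with central character $\delta^i$. These exist by~\cite{Enn63}. The following corresponds to Theorems~2 and~3 of~\cite{Tiw25b}.

\begin{corollary}
There are $i\in\{0,1\}$, a subset $J\subset\{0,1\}$ and a character $\mu$ of $E^1$ such that $\pi$ and $(\mu\circ\det)\otimes\bigoplus_{j\in J}\tau_{ij}$ have the same $\K$-components of depth greater than $2r$. On $\K_{2r+}$, the representations
\[
\pi\qquad\text{and}\qquad\bigoplus_{j\in J}\ \bigoplus_{0<d\equiv j\ (\mathrm{mod}\ 2)}\Sh_d(X_{\varpi^{-d}},\delta^i)
\]
differ by an integer multiple of $\one$.
\end{corollary}

\begin{proof}
A character of $E^1$ that is trivial on $-1$ is a square, so $\theta=\delta^i\mu^2$ for some $i$ and $\mu$. Let $J$ be the set of parities of the $d$ for which some $\Sh_d$ occurs in $\pi$. The determinant is trivial on $\UU$, $S_m$ and $L_n$, so Theorem~\ref{T:test} gives $(\mu\circ\det)\otimes\Sh_d(X_{\varpi^{-d}},\delta^i)\cong\Sh_d(X_{\varpi^{-d}},\theta)$ for $d>2r$. The first claim now follows from the branching rules and Proposition~\ref{P:high}. Since $q$ is odd, $\mu$ has depth at most $r$. So $\K_{2r+}$ acts trivially on $\mu\circ\det$ and on the finitely many components of depth at most $2r$, which gives the second claim.
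\end{proof}

\end{document}
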